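\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{D_{KS,p}}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title{Sharp Stability and Minimax Estimation of Barycentric Merge Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The barycentric merge tree (BMT) of order $p$ is a measured tree that summarizes the barycenters or modes of a probability distribution. Mio and Needham proved that it depends on the distribution in a Lipschitz manner, with constant $1+K$ on spaces with connectivity constant $K$. On a $d$-dimensional manifold, they deduce convergence of empirical BMTs at rate $n^{-1/s}$ for any $s>\max\{2p,d\}$. We sharpen both results. The constant $1+K$ is optimal exactly when $p=1$ or $K=1$, and for $p>1$ the optimal constant is $K+\Theta(K^{1-p})$ as $K\to\infty$. We also prove a stability estimate that needs no connectivity constant. It yields the rate $n^{-1/\max\{2p,\,d/2\}}$ for every distribution on every closed Riemannian manifold, with no logarithmic loss. On flat tori no estimator does better, for any $p$ and $d$. For round spheres, and for modes defined by the heat kernel, the minimax rate is $n^{-1/(2p)}$ in all dimensions.
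\end{abstract}

\medskip
{\em Keywords:} Fr\'echet mean, barycenter, merge trees, optimal transport, minimax rates.

\medskip
{\em 2020 Mathematics Subject Classification:} 62R20, 62R30, 62R40, 62C20, 55N31

\section{Introduction}

This paper asks how stable barycentric merge trees are, and how quickly they can be learned from data. These trees were introduced by Mio and Needham \cite{MN} as a robust substitute for Fr\'echet means, medians and modes. Our aim is to replace their stability and convergence estimates with sharp ones.

\subsection{Stability}

Let $\mu$ be a probability measure on a metric space $(X,d_X)$, let $p\geq 1$, and let $\theta\leq Ld_X$ be a pseudo metric. The minima of the deviation function $\sigma_\mu(x)=\|\theta(x,\cdot)\|_{L^p(\mu)}$ are the barycenters of $\mu$ when $\theta=d_X$, and its modes when $\theta$ is a diffusion distance. They can jump under small perturbations of $\mu$. The {\em barycentric merge tree} (BMT) $\F_p(\mu)$ records instead how the components of the sublevel sets of $\sigma_\mu$ merge, and how $\mu$ is distributed among them. The main theorem of \cite{MN}, Theorem 4.5 there, states that
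\begin{equation}\label{E:MN}
\D(\F_p(\mu),\F_p(\nu))\leq L(1+K)\,w_p(\mu,\nu).
\end{equation}
Here $w_p$ is the Wasserstein distance, $\D$ is a functional version of Sturm's distance \cite{sturm}, and $K\geq 1$ is a connectivity constant for $X$.

Let $C^*(K,p)$ be the least number that can replace $1+K$ in \eqref{E:MN}, for all spaces with connectivity constant $K$. Theorem \ref{T:constant} shows that $C^*(K,p)=1+K$ if and only if $p=1$ or $K=1$. In all other cases,
\[
K^p+1\leq C^*(K,p)^p\leq K^p+2^p\big(1-K^{-p/(p-1)}\big)^{1-p}.
\]
A larger loss in \eqref{E:MN} comes from transporting mass in $X$, where it would suffice to transport it along the tree. Theorem \ref{T:basin} avoids this loss. It bounds the distance between two BMTs using only $\|\sigma_\mu-\sigma_\nu\|_\infty$ and the masses that $\mu$ and $\nu$ give to components of sublevel sets, and it requires no connectivity constant.

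\subsection{Estimation of Barycenters}

Let $\mu_n$ be the empirical measure of $n$ independent draws from $\mu$. Combining \eqref{E:MN} with a theorem of Weed and Bach \cite{WB}, Mio and Needham bound the expected error of $\F_p(\mu_n)$ by $Cn^{-1/s}$ for every $s$ above the upper Wasserstein dimension of $\mu$ \cite[Corollary 4.7]{MN}. For a measure with a density on a closed $d$-manifold, this means $s>\max\{2p,d\}$. To our knowledge, no better rate was known. Theorem \ref{T:rate} shows that, on any closed Riemannian manifold with its geodesic distance,
\begin{equation}\label{E:rate}
\sup_\mu\ \E\,\D(\F_p(\mu),\F_p(\mu_n))\leq C\,n^{-1/\max\{2p,\,d/2\}}.
\end{equation}
This improves the exponent whenever $d>2p$ and doubles it when $d\geq 4p$. No logarithm appears, even at the critical dimension $d=4p$. Theorem \ref{T:minimax} gives a matching lower bound on the flat torus, for all $p$ and $d$ and for arbitrary estimators. For Fr\'echet means ($p=2$), for example, the optimal rate is $n^{-1/4}$ up to dimension $8$ and $n^{-2/d}$ beyond.

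The reason for \eqref{E:rate} is that $\Delta\sigma_\mu$ is bounded above in an integral sense, so a deep branch of the tree must occupy a large volume. We make this precise with Talenti's level set method \cite{talenti} and a maximal inequality. The size of merge trees and barcodes has been related to the regularity of a function in \cite{CEHM,PPS,perez,BPPPSS}. The exponent $2/d$ also appears for empirical transport costs, where it comes from the semiconcavity of Kantorovich potentials \cite{MNW,HSM}. Gromov-Wasserstein rates for Euclidean data are studied in \cite{KW}, and rates for Mapper approximations to the Reeb graph of a fixed Morse function in \cite{OCM}.

\subsection{Estimation of Modes}

The lower bound on the torus exploits its large cut locus. When $\theta$ is singular only at isolated points, the dimension disappears from the rate. Corollary \ref{C:modes} shows that the minimax rate is $n^{-1/(2p)}$ for barycenters on round spheres, and for the heat kernel mode trees of \cite{MN} on every closed manifold. This part relies on a bound for barcodes due to Buhovsky, Payette, Polterovich, Polterovich, Shelukhin and Stojisavljevi\'c \cite{BPPPSS}.

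\subsection{Organization}

Section \ref{S:prelim} recalls the definitions, and Section \ref{S:stab} contains the two stability theorems. Section \ref{S:rates} proves \eqref{E:rate}, Section \ref{S:lower} proves the lower bounds, and Section \ref{S:modes} treats modes and spheres. Section \ref{S:summary} lists what remains open.

\section{Preliminaries}\label{S:prelim}

Throughout, $(X,d_X)$ is a connected, locally path-connected Polish metric space and $p\geq 1$. The measures $\mu,\nu$ are Borel probability measures with finite $p$-moments. We write $\vee$ and $\wedge$ for maximum and minimum.

\subsection{Deviation Functions and Merge Trees}

A pseudo metric $\theta$ on $X$ is {\em $L$-admissible} if $\theta\leq Ld_X$. A number $K\geq1$ is a {\em connectivity constant} if, for every $\epsilon>0$, any $x,y\in X$ are joined by a path that stays within distance $Kd_X(x,y)+\epsilon$ of both. Given an $L$-admissible $\theta$, put $V_\mu(x)\coloneqq\int\theta^p(x,y)\,d\mu(y)$ and $\sigma_\mu\coloneqq V_\mu^{1/p}$. By Minkowski's inequality,
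\begin{equation}\label{E:lip}
|\sigma_\mu(x)-\sigma_\mu(y)|\leq Ld_X(x,y),\qquad \|\sigma_\mu-\sigma_\nu\|_\infty\leq Lw_p(\mu,\nu).
\end{equation}

For a continuous $f\colon X\to[0,\infty)$, let $H_f(x,y)$ be the infimum of $\max f\circ\gamma$ over all paths $\gamma$ from $x$ to $y$, and set
\[
d_f(x,y)\coloneqq H_f(x,y)-\big(f(x)\wedge f(y)\big).
\]
Concatenating paths gives $H_f(x,z)\leq H_f(x,y)\vee H_f(y,z)$. The function $d_f$ is a continuous pseudo metric (cf.\,\cite[Section 3]{MN}), and it is immediate that
\begin{equation}\label{E:basic}
|f(x)-f(y)|\leq d_f(x,y),\quad |H_f-H_g|\leq\|f-g\|_\infty,\quad |d_f-d_g|\leq2\|f-g\|_\infty .
\end{equation}

\begin{definition}
The {\em merge tree} $T_f$ is the metric quotient of $(X,d_f)$. We write $\F(f,\mu)$ for $T_f$ equipped with the pushforward of $\mu$ and the height function induced by $f$. The {\em BMT} of $\mu$ is $\F_p(\mu)\coloneqq\F(\sigma_\mu,\mu)$.
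\end{definition}

By \cite[Proposition 3.9]{MN}, this is the tree of \cite{MN} with points at distance zero identified. The identification does not affect the distance defined next.

\subsection{The Functional Kantorovich-Sturm Distance}

Let $\G=(Z,d,\mu,f)$ and $\G'=(Z',d',\mu',f')$ be metric measure ($mm$) spaces equipped with functions. A {\em metric coupling} is a pseudo metric $\delta$ on $Z\sqcup Z'$ that agrees with $d$ and $d'$ on the supports of the measures. Following \cite{MN},
\[
\D(\G,\G')\coloneqq\inf_{\delta,h}\ \|\delta(z,z')\|_{L^p(h)}\vee\|f(z)-f'(z')\|_{L^p(h)},
\]
where $h$ ranges over the couplings of $\mu$ and $\mu'$. The two norms are called the {\em structural} and {\em functional offsets}. Gluing metric couplings and measure couplings as in \cite{sturm}, and applying Minkowski's inequality to each offset, shows that $\D$ satisfies the triangle inequality.

The next lemma is a variant of the usual gluing along a correspondence \cite{BBI}, in which the gap may vary from pair to pair.

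\begin{lemma}\label{L:glue}
Let $\phi\colon X\times X\to[0,\infty)$ be continuous. Suppose that, for all $x,y,x',y'\in X$,
\[
|d_f(x,x')-d_g(y,y')|\leq\phi(x,y)+\phi(x',y')\quad\text{and}\quad|f(x)-g(y)|\leq\phi(x,y).
\]
Then $\D(\F(f,\mu),\F(g,\nu))\leq\|\phi\|_{L^p(h)}$ for every coupling $h$ of $\mu$ and $\nu$.
\end{lemma}

\begin{proof}
For $a\in T_f$ and $b\in T_g$, set $\delta(a,b)=\inf_{x,y}\{d_f(a,x)+\phi(x,y)+d_g(y,b)\}$. This is $1$-Lipschitz in each variable. By hypothesis,
\[
d_f(a,a')\leq d_f(a,x)+\phi(x,y)+d_g(y,b)+d_g(b,y')+\phi(x',y')+d_f(x',a'),
\]
so $d_f(a,a')\leq\delta(a,b)+\delta(a',b)$. The same holds for $d_g$. Thus $\delta$ defines a metric coupling with $\delta\leq\phi$, and we may use the pushforward of $h$ to $T_f\times T_g$.
\end{proof}

By \eqref{E:basic}, the function $\phi=\|f-g\|_\infty+d_f$ satisfies the hypotheses. We recover a step in the proof of \eqref{E:MN}: for every coupling $h$,
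\begin{equation}\label{E:split}
\D(\F(f,\mu),\F(g,\nu))\leq\|f-g\|_\infty+\|d_f\|_{L^p(h)} .
\end{equation}

\section{Stability of Barycentric Merge Trees}\label{S:stab}

\subsection{The Lipschitz Constant}

The gain over \eqref{E:MN} comes from the following observation. When two points move, the factor $K$ is paid for only one of them.

\begin{lemma}\label{L:distortion}
Let $K$ be a connectivity constant for $X$, and let $f,g$ be $1$-Lipschitz with $\|f-g\|_\infty\leq w$. If $t=d_X(x,y)$ and $t'=d_X(x',y')$, then
\[
|d_f(x,x')-d_g(y,y')|\leq2w+\big((Kt+t')\vee(t+Kt')\big).
\]
\end{lemma}

\begin{proof}
Put $e=d_f(x,x')$. By symmetry, it suffices to prove that $H_g(y,y')-g(y)\leq e+2w+t+Kt'$ or $H_g(y,y')-g(y)\leq Kt$. We have $f(x')\leq H_f(x,x')\leq f(x)+e$ and $f(x)\leq g(y)+w+t$. Hence
\begin{align*}
H_g(y,x)&\leq g(y)+Kt,\\
H_g(x,x')&\leq f(x)+e+w\leq g(y)+e+2w+t,\\
H_g(x',y')&\leq g(x')+Kt'\leq f(x)+e+w+Kt'\leq g(y)+e+2w+t+Kt'.
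\end{align*}
The largest of the three left-hand sides is at least $H_g(y,y')$.
\end{proof}

\begin{theorem}[The Lipschitz Constant]\label{T:constant}
Let $C^*=C^*(K,p)$ be the least number such that
\[
\D(\F_p(\mu),\F_p(\nu))\leq C^*L\,w_p(\mu,\nu)
\]
for all $X$ with connectivity constant $K$, all $L$-admissible $\theta$, and all $\mu,\nu$.
\begin{enumerate}[\rm(i)]
\item If $p,K>1$ and $q=p/(p-1)$, then $C^*<1+K$ and $(C^*)^p\leq K^p+2^p(1-K^{-q})^{1-p}$.
\item For all $p,K\geq1$, we have $C^*\geq 2\vee(K^p+1)^{1/p}$.
\end{enumerate}
Consequently, $C^*=1+K$ if and only if $p=1$ or $K=1$.
\end{theorem}

\begin{proof}
(i) After rescaling $\theta$, we may assume $L=1$. Let $w=w_p(\mu,\nu)$ and let $h$ be an optimal coupling. Given $B\geq K$, set
\[
u=(1-B^{-q})^{1/q},\qquad v=(1-(K/B)^q)^{1/q},\qquad A=\frac{2}{u+v}.
\]
Since $u>v$, we have $Au\geq1$. With $t=d_X(x,y)$, define $\phi(x,y)=(Auw+t)\vee(Avw+Kt)$. As $Au+Av=2$, Lemma \ref{L:distortion} and \eqref{E:lip} show that Lemma \ref{L:glue} applies to $\sigma_\mu$, $\sigma_\nu$ and $\phi$. Moreover, $u^q+B^{-q}=v^q+(K/B)^q=1$, so H\"older's inequality gives $\phi^p\leq A^pw^p+B^pt^p$. Integrating against $h$, we obtain
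\[
(C^*)^p\leq A^p+B^p .
\]
The choice $B=K$ gives the stated upper bound. The choice $B^p=K(1+K)^{p-1}$ gives $v^q=1/(1+K)$. Then $A^p<v^{-p}=(1+K)^{p-1}$, and $A^p+B^p<(1+K)^p$.

\smallskip
(ii) Let $X$ be a geodesic star with $N$ legs of length $1$, and let $\theta=d_X$. Let $\mu$ be the Dirac mass at the center and $\nu$ the uniform measure on the tips. Then $w_p(\mu,\nu)=1$, while the functional offset equals $2(1-1/N)^{1/p}$. Thus $C^*\geq2$.

For the other bound, fix $0<a<1/2$ and let $R$ be large. Let $X$ be an interval parameterizing the polygonal path in $(\real^2,\|\cdot\|_\infty)$ with successive vertices
\[
(0,0),\quad(0,-2),\quad(0,0),\quad(R,R),\quad(R+K,R),\quad(R+1,R-1).
\]
Denote the corresponding points of $X$ by $v_1,\dots,v_6$. Let $\theta$ be the pullback of the norm distance, and let $\varrho(x,y)$ be the $\theta$-diameter of the subinterval between $x$ and $y$. The metric $d_X=\theta\vee(\varrho/K)$ satisfies $d_X\leq\varrho\leq Kd_X$. Hence $K$ is a connectivity constant and $\theta$ is $1$-admissible. Also, $d_X(v_4,v_6)=1$. The measures
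\[
\mu=\tfrac{1-a}2(\delta_{v_1}+\delta_{v_3})+a\delta_{v_6},\qquad \nu=\tfrac{1-a}2(\delta_{v_1}+\delta_{v_3})+a\delta_{v_4}
\]
therefore satisfy $w_p(\mu,\nu)\leq a^{1/p}$.

The functions $f=\sigma_\mu$ and $g=\sigma_\nu$ are convex along each edge. For $i\in\{1,3\}$,
\begin{align*}
f(v_i)&=a^{1/p}(R+1),& f(v_2)^p&=(1-a)2^p+a(R+1)^p,& f(v_5)&\geq(1-a)^{1/p}(R+K),\\
g(v_i)&=a^{1/p}R,& g(v_2)^p&=(1-a)2^p+a(R+2)^p,& g(v_4)&=(1-a)^{1/p}R .
\end{align*}
It follows that, as $R\to\infty$,
\begin{equation}\label{E:gap1}
d_g(v_1,v_3)-d_f(v_1,v_3)\longrightarrow2a^{1/p},
\end{equation}
and that, for large $R$ and $i,j\in\{1,3\}$,
\begin{equation}\label{E:gap2}
d_f(v_i,v_6)-d_g(v_j,v_4)\geq(1-a)^{1/p}K-a^{1/p}.
\end{equation}

For each $R$, choose a pair $(\delta,h)$ within $1/R$ of optimal. By \eqref{E:MN}, both offsets are at most $(1+K)a^{1/p}+1/R$. Let $R\to\infty$ along a subsequence on which $h$ converges and $\delta$ converges in $[0,\infty]$ on all pairs of atoms. The heights $f(v_6)$ and $g(v_4)$ exceed those of $v_1,v_3$ in either tree by amounts tending to infinity. So, in the limit, $h(v_6,v_4)=a$. The rest of $h$ is a mixture of the two bijections of $\{v_1,v_3\}$.

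For each bijection, the two values of $\delta$ add up to at least $2a^{1/p}$, by \eqref{E:gap1}. By convexity, these pairs contribute at least $(1-a)a$ to $\int\delta^p\,dh$. One of the four pairs has mass at least $1/8$, and $\delta\leq8(1+K)a^{1/p}$ on that pair. Then \eqref{E:gap2} gives $\delta(v_6,v_4)\geq K-O(a^{1/p})$. For small $a$, we conclude that
\[
(C^*)^p\,a\geq(1-a)a+a\big(K-O(a^{1/p})\big)^p .
\]
Dividing by $a$ and letting $a\to0$ proves (ii). The last assertion follows from (i), (ii) and \eqref{E:MN}.
\end{proof}

\subsection{Stability Without a Connectivity Constant}

\begin{definition}
Let $\U_t(f)$ be the set of connected components of the open set $\{f<t\}$. We call $U\in\U_t(f)$ a {\em basin} of $f$, and define its {\em depth} as $\dep_t(U)\coloneqq t-\inf_Uf$.
\end{definition}

Any two basins of $f$ are nested or disjoint. If $f(x)<t$, the member of $\U_t(f)$ containing $x$ is $U_t(x)=\{y\colon H_f(x,y)<t\}$. All basins arise from points $x$ in a fixed countable dense set, so the sums below are measurable in $t$. The next lemma is behind the classical formula for $w_1$ on a tree (cf.\,\cite{EM}).

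\begin{lemma}\label{L:greedy}
There is a coupling $h$ of $\mu$ and $\nu$ such that $h(U\times U)=\mu(U)\wedge\nu(U)$ for every basin $U$ of $f$.
\end{lemma}

\begin{proof}
Take finitely many basins, together with $X$, and list them so that each set comes after its subsets. For each set $U$ in turn, match as much as possible of the still unmatched parts of $\mu|_U$ and $\nu|_U$. The sets treated before $U$ lie inside $U$ or are disjoint from it, so the resulting coupling has the required property for these basins.

The set of couplings is weakly compact. On it, $h\mapsto h(U\times U)$ is continuous, because $1_U$ can be approximated in $L^1(\mu+\nu)$ by continuous functions with values in $[0,1]$. The finite intersection property completes the proof.
\end{proof}

\begin{theorem}[Stability Through Basins]\label{T:basin}
For every admissible $\theta$, all $\mu,\nu$, and every continuous $f\colon X\to[0,\infty)$,
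\[
\D(\F_p(\mu),\F_p(\nu))\leq\|\sigma_\mu-\sigma_\nu\|_\infty+2\|\sigma_\mu-f\|_\infty+\Big(p\int_0^\infty\!\!\sum_{U\in\U_t(f)}\!\dep_t(U)^{p-1}|\mu(U)-\nu(U)|\,dt\Big)^{1/p}.
\]
\end{theorem}

\begin{proof}
Suppose $f(x)\leq f(y)$. For $f(x)<t\leq H_f(x,y)$, the basin $U_t(x)$ omits $y$ and has depth at least $t-f(x)$. Therefore,
\[
d_f(x,y)^p=p\int_{f(x)}^{H_f(x,y)}(t-f(x))^{p-1}dt\leq p\int_0^\infty\sum_{U\in\U_t(f)}\dep_t(U)^{p-1}|1_U(x)-1_U(y)|\,dt .
\]
Both ends are symmetric in $x$ and $y$. For the coupling of Lemma \ref{L:greedy}, we have $\int|1_U(x)-1_U(y)|\,dh=|\mu(U)-\nu(U)|$. Now apply \eqref{E:split} to $\sigma_\mu$ and $\sigma_\nu$, and use $d_{\sigma_\mu}\leq d_f+2\|\sigma_\mu-f\|_\infty$.
\end{proof}

The natural choice is $f=\sigma_\mu$. The extra freedom lets us replace $\sigma_\mu$ with a Morse function.

\section{Convergence Rates on Manifolds}\label{S:rates}

From here on, $X=M$ is a closed, connected Riemannian manifold of dimension $d\geq 1$, with geodesic distance $d_M$ and volume measure $m$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $M$, $p$ and $\theta$, and may change from line to line.

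\subsection{Reduction to a Deterministic Estimate}

\begin{lemma}\label{L:dudley}
Let $\xi_1,\dots,\xi_n$ be independent, centered random functions on $M$ whose sup norms and Lipschitz constants are at most $B$. Then $\E\|\sum_i\xi_i\|_\infty\leq CB\sqrt n$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, $\sum_i\xi_i/(B\sqrt n)$ is sub-Gaussian at each point and has sub-Gaussian increments with respect to $d_M$. As $M$ can be covered by $O(\epsilon^{-d})$ balls of radius $\epsilon$, Dudley's inequality \cite[Section 8.1]{vershynin} gives the claim.
\end{proof}

For $0<\beta\leq1/2$, define
\[
\I_\beta(f,\mu)\coloneqq\int_0^{\max f}\sum_{U\in\U_t(f)}\dep_t(U)^{p-1}\mu(U)^{1-\beta}\,dt .
\]

\begin{lemma}\label{L:reduce}
If $\sigma_\mu$ is a uniform limit of continuous functions $f\geq0$ with $\I_\beta(f,\mu)\leq A$, then
\[
\E\,\D(\F_p(\mu),\F_p(\mu_n))\leq Cn^{-1/(2p)}+(2pA)^{1/p}n^{-\beta/p}.
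\]
\end{lemma}

\begin{proof}
Since $|\sigma_\mu-\sigma_{\mu_n}|\leq|V_\mu-V_{\mu_n}|^{1/p}$, Lemma \ref{L:dudley} gives $\E\|\sigma_\mu-\sigma_{\mu_n}\|_\infty\leq Cn^{-1/(2p)}$. For each basin $U$,
\[
\E|\mu(U)-\mu_n(U)|\leq2\mu(U)\wedge\sqrt{\mu(U)/n}\leq2n^{-\beta}\mu(U)^{1-\beta}.
\]
For $t>\max f$, the only basin is $M$, and $\mu(M)=\mu_n(M)$. Apply Theorem \ref{T:basin} and Jensen's inequality, and let $f\to\sigma_\mu$.
\end{proof}

\subsection{The Laplacian of a Deviation Function}

Let $\Delta=\operatorname{div}\nabla$. For a Lipschitz $u$ and an integrable $G$, we write $\Delta u\leq G$ if $-\int\langle\nabla u,\nabla\varphi\rangle\,dm\leq\int G\varphi\,dm$ for all Lipschitz $\varphi\geq0$. If $\chi$ is increasing and $C^2$ on the range of $u$, testing against $\chi'(u)\varphi$ then gives
\begin{equation}\label{E:chain}
\Delta\chi(u)\leq\chi'(u)G+\chi''(u)|\nabla u|^2 .
\end{equation}

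\begin{lemma}\label{L:laplace}
Let $d\geq2$, $\theta=d_M$ and $s=3d/4$. Every $\sigma_\mu$ is a uniform limit of Morse functions $f\colon M\to(0,C]$ with $\|(\Delta f)_+\|_{L^s}\leq C$.
\end{lemma}

\begin{proof}
Let $r_y=d_M(\cdot,y)$. The Laplacian comparison theorem, which holds across the cut locus in the weak sense, provides a constant $A_0$ with $\Delta r_y\leq A_0/r_y$ for all $y$ \cite[Chapter I]{SY}. For $\epsilon>0$, \eqref{E:chain} gives
\[
\Delta(r_y+\epsilon)^p\leq p(A_0+p)(r_y+\epsilon)^{p-1}r_y^{-1}.
\]
Put $f_\epsilon=(\int(r_y+\epsilon)^p\,d\mu(y))^{1/p}$ and $P=\int r_y^{-1}d\mu(y)$. Then $f_\epsilon$ is Lipschitz, $f_\epsilon\geq\epsilon$, and $\|f_\epsilon-\sigma_\mu\|_\infty\leq\epsilon$. The function $(r+\epsilon)^{p-1}$ is nondecreasing in $r$, while $r^{-1}$ is decreasing. So the inequalities of Chebyshev and Jensen yield
\[
\Delta(f_\epsilon^p)\leq p(A_0+p)\,P\int(r_y+\epsilon)^{p-1}d\mu(y)\leq p(A_0+p)f_\epsilon^{p-1}P .
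\]
Applying \eqref{E:chain} to the concave function $\chi(u)=u^{1/p}$, we obtain $\Delta f_\epsilon\leq(A_0+p)P$. Since $1\leq s<d$, we have $\|P\|_{L^s}\leq\sup_y\|r_y^{-1}\|_{L^s}\leq C$.

The heat semigroup commutes with $\Delta$, preserves positivity and contracts $L^s$. Running it for a short time gives smooth, positive approximations to $f_\epsilon$ with the same bound on $\|(\Delta f)_+\|_{L^s}$. A $C^2$-small perturbation makes them Morse.
\end{proof}

\subsection{The Main Estimate}

\begin{proposition}\label{P:main}
Let $d\geq2$, $s>d/2$, $A>0$ and $\beta=\frac12\wedge\frac{2p}d$. If $f\colon M\to(0,A]$ is a Morse function with $\|(\Delta f)_+\|_{L^s}\leq A$, then $\I_\beta(f,\mu)\leq C$ for every $\mu$, where $C$ depends only on $M,p,s,A$.
\end{proposition}

\begin{proof}
At each level, at most one basin has volume greater than $m(M)/2$. These basins contribute at most $A^p$ to $\I_\beta$. We call the others {\em small}. Define
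\[
\lambda=\mu+(\Delta f)_+^s\,m,\qquad\tau=\frac2d-\frac1s>0 .
\]
The measure $\lambda$ has total mass at most $1+A^s$.

Let $t$ be a regular value and let $U\in\U_t(f)$ be small. Put $\dot m(U)=\int_{\partial U}|\nabla f|^{-1}$, the rate at which the volume of this basin grows with $t$. The isoperimetric inequality on $M$ states that $\operatorname{area}(\partial U)\geq c\,m(U)^{1-1/d}$ \cite[Chapter IV]{chavel}. The divergence theorem and H\"older's inequality give
\[
\int_{\partial U}|\nabla f|=\int_U\Delta f\,dm\leq\lambda(U)^{1/s}m(U)^{1-1/s}.
\]
By Cauchy-Schwarz, $\operatorname{area}(\partial U)^2\leq\dot m(U)\int_{\partial U}|\nabla f|$. Combining these three facts, we obtain
\begin{equation}\label{E:talenti}
1\leq C\lambda(U)^{1/s}m(U)^{\tau-1}\,\dot m(U).
\end{equation}

Let $z$ minimize $f$ on $U$, and put $v(t')=m(U_{t'}(z))$ for $f(z)<t'\leq t$. The function $v$ is nondecreasing, and the basins $U_{t'}(z)\subseteq U$ are small. By \eqref{E:talenti}, $(v^\tau)'\geq c\lambda(U)^{-1/s}$ at all regular values. Integration gives
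\begin{equation}\label{E:depth}
\dep_t(U)\leq C\lambda(U)^{1/s}m(U)^\tau .
\end{equation}

Let $\gamma=1\wedge p\tau$. Since $\beta\leq 2p/d$ and $\beta<1$, we have $p/s+1-\beta\geq1-\gamma$. Multiply \eqref{E:talenti} by the $(p-1)$st power of \eqref{E:depth} and use $\mu\leq\lambda$. As $\lambda$ and $m$ have bounded mass,
\begin{equation}\label{E:onebasin}
\dep_t(U)^{p-1}\mu(U)^{1-\beta}\leq C\lambda(U)^{p/s+1-\beta}m(U)^{p\tau-1}\dot m(U)\leq C\Big(\frac{\lambda(U)}{m(U)}\Big)^{1-\gamma}\dot m(U).
\end{equation}

To sum over basins, let $\lambda^*(x)$ be the supremum of $\lambda(U')/m(U')$ over all basins $U'$ containing $x$. If $x\in\partial U$, then $U_{t'}(x)$ decreases to $\overline U$ as $t'\downarrow t$. Hence $\lambda^*\geq\lambda(U)/m(U)$ on $\partial U$. Distinct basins at a regular level have disjoint boundaries. By \eqref{E:onebasin} and the coarea formula, the small basins contribute at most
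\[
C\int_0^{\max f}\int_{\{f=t\}}\frac{(\lambda^*)^{1-\gamma}}{|\nabla f|}\,dt= C\int_M(\lambda^*)^{1-\gamma}\,dm .
\]
If $\gamma=1$, we are done. Otherwise, note that $\{\lambda^*>u\}$ is a union of basins with $\lambda(U')>u\,m(U')$. A compact subset of it is covered by finitely many of them, and the maximal ones among these are disjoint. Therefore $m\{\lambda^*>u\}\leq\lambda(M)/u$, and
\[
\int_M(\lambda^*)^{1-\gamma}dm\leq\int_0^\infty u^{-\gamma}\Big(m(M)\wedge\frac{\lambda(M)}u\Big)du\leq C.\qedhere
\]
\end{proof}

\begin{theorem}[Convergence Rate]\label{T:rate}
Let $M$ be a closed, connected Riemannian manifold of dimension $d$, let $\theta=d_M$, and let $p\geq1$. There is a constant $C=C(M,p)$ such that, for every Borel probability measure $\mu$ on $M$ and every $n\geq1$,
\[
\E\,\D(\F_p(\mu),\F_p(\mu_n))\leq C\,n^{-1/\max\{2p,\,d/2\}} .
\]
\end{theorem}

\begin{proof}
For $d\geq2$, combine Lemma \ref{L:reduce}, Lemma \ref{L:laplace} and Proposition \ref{P:main}. For $d=1$ and $t\leq\max\sigma_\mu$, the basins in $\U_t(\sigma_\mu)$ are arcs whose initial endpoints are distinct points of $\sigma_\mu^{-1}(t)$. As $\sigma_\mu$ is $1$-Lipschitz, $\int\#\sigma_\mu^{-1}(t)\,dt\leq m(M)$. So $\I_{1/2}(\sigma_\mu,\mu)\leq C$, and Lemma \ref{L:reduce} applies again.
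\end{proof}

\section{Minimax Lower Bounds}\label{S:lower}

An {\em estimator} $\widehat\F$ assigns a functional $mm$-space to each sample of size $n$, in such a way that its distance to any fixed BMT is measurable. The {\em minimax risk} is
\[
R_n(M,\theta)\coloneqq\inf_{\widehat\F}\ \sup_\mu\ \E\,\D(\widehat\F,\F_p(\mu)).
\]

\begin{proposition}\label{P:twopoint}
If $\theta$ is admissible and not identically zero, then $R_n(M,\theta)\geq cn^{-1/(2p)}$.
\end{proposition}

\begin{proof}
Choose $x,y$ with $b=\theta(x,y)>0$, and let $\mu^a=(1-a)\delta_x+a\delta_y$ for $1/4\leq a\leq1/3$. In $\F_p(\mu^a)$, mass $1-a$ lies at height at most $(1/3)^{1/p}b$, and mass $a$ lies at height at least $(2/3)^{1/p}b$. The functional offset thus gives $\D(\F_p(\mu^a),\F_p(\mu^{a'}))\geq c|a-a'|^{1/p}$. Take $a=1/4$ and $a'=a+1/(12\sqrt n)$. The laws of the two samples have Kullback-Leibler divergence at most $1/27$, and Le Cam's two-point method \cite[Chapter 2]{tsybakov} proves the claim.
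\end{proof}

\subsection{A Tree with Many Leaves}

It remains to treat $d>4p$, which forces $d\geq5$. We work on $\torus^d=\real^d/\mathbb Z^d$ with $\theta=d_M$. Since $\D$ does not see relabelings of the leaves, we need a tree with many leaves and relatively few symmetries.

On the circle, the second derivative of a Fr\'echet function is governed by the density at the antipode (cf.\,\cite{charlier}). We use this effect in each coordinate. Define $k\colon\torus\to\real$ by
\[
k(t)=\int_{[-1/2,1/2]^{d-1}}(t^2+|y|^2)^{p/2}\,dy,\qquad|t|\leq1/2 .
\]

\begin{lemma}\label{L:realize}
There are an even integer $J_0$ and a constant $C_0$ with the following property. For each $F\in C^{1,1}(\torus)$ of period $1/J_0$, there is a function $\psi$ of mean zero such that $\|\psi\|_\infty\leq C_0\|F''\|_\infty$ and $k*\psi-F$ is constant.
\end{lemma}

\begin{proof}
The second $t$-derivative of the integrand is $O(1/|y|)$, which is integrable. So $k$ is an even $C^2$ function on $[-1/2,1/2]$. As a distribution on $\torus$, we have $k''=\chi-c_0\delta_{1/2}$, with $\chi$ continuous and $c_0=2k'(1/2)>0$. Choose an even $J_0$ such that $\chi$ oscillates by at most $c_0/2$ on intervals of length $1/J_0$.

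On the space of bounded functions of mean zero and period $1/J_0$, we have $(k*\psi)''=\chi*\psi-c_0\psi$ and $\|\chi*\psi\|_\infty\leq\frac{c_0}2\|\psi\|_\infty$. By a Neumann series, $(k*\psi)''=F''$ has a solution with $\|\psi\|_\infty\leq\frac2{c_0}\|F''\|_\infty$.
\end{proof}

Fix an integer $\ell\geq1$, and put $J=2^\ell J_0$ and $N=J^d$. None of the constants below depends on $\ell$. For $1\leq j\leq J$, let $k_j$ be $1$ plus the largest $i\leq\ell$ such that $2^i$ divides $j$. Divide $\torus$ into consecutive arcs
\[
I_0,\ G_1,\ I_1,\ \dots,\ I_{J-1},\ G_J,\qquad|I_j|=\eta,\quad|G_j|=k_j\eta .
\]
Since $J\leq\sum_jk_j\leq2J$, we have $1/(3J)\leq\eta\leq1/(2J)$. Let $F=0$ on each closed arc $I_j$. On the gap $G_j=(t_j,t_j+k_j\eta)$, let
\[
F(t)=a(k_j\eta)^2\sin^2\frac{\pi(t-t_j)}{k_j\eta},\qquad a=\frac1{8\pi^2dC_0}.
\]
Then $F$ is $C^{1,1}$, has period $1/J_0$, and satisfies $|F''|\leq2\pi^2a$. Lemma \ref{L:realize} gives $\psi$ with $\|\psi\|_\infty\leq1/(4d)$. The probability density $\rho_0(x)=1+\sum_i\psi(x_i)$ takes values in $[3/4,5/4]$, and its deviation function $f$ satisfies
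\begin{equation}\label{E:f}
f(x)^p=c_1+\sum_{i=1}^dF(x_i)
\end{equation}
for some number $c_1$. The bounds on $\rho_0$ imply $c\leq f\leq C$.

The minimum set of $f$ consists of the $N$ cubes $Q_z=I_{z_1}\times\dots\times I_{z_d}$, where $z\in Z\coloneqq\{0,\dots,J-1\}^d$. We identify $Z$ with the set of lowest points of $T_f$. Let $u(z,z')$ be the least $i\in\{0,\dots,\ell\}$ such that $\lfloor z/2^i\rfloor=\lfloor z'/2^i\rfloor$ in every coordinate, and let $u(z,z')=\ell+1$ if there is no such $i$. Let $\Gamma$ be the group of permutations of $Z$ that preserve $u$.

\begin{lemma}\label{L:tree}
There are constants $c_2,C_2>0$ such that the following hold.
\begin{enumerate}[\rm(i)]
\item If $z,z',w,w'\in Z$ and $|d_f(z,z')-d_f(w,w')|<c_2\eta^2$, then $u(z,z')=u(w,w')$.
\item Every $u$-preserving map between subsets of $Z$ extends to an element of $\Gamma$, and $|\Gamma|\leq e^{C_2N}$.
\end{enumerate}
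\end{lemma}

\begin{proof}
(i) For $i\leq\ell$, removing the gaps with $k_j>i$ cuts the circle into blocks on which $\lfloor j/2^i\rfloor$ is constant. So every path from $Q_z$ to $Q_{z'}$ crosses, in some coordinate, a gap with $k_j\geq u(z,z')$. Moving one coordinate at a time, one can avoid all larger gaps. By \eqref{E:f},
\[
d_f(z,z')=\big(c_1+a\eta^2u(z,z')^2\big)^{1/p}-c_1^{1/p}.
\]
Since $c\leq f\leq C$, distinct values of $u$ give distances that differ by at least $c_2\eta^2$.

(ii) The set $Z$ is the leaf set of a rooted tree in which the root has $J_0^d$ children, every other internal vertex has $2^d$ children, and all leaves have depth $\ell+1$. The function $u$ is the height of the lowest common ancestor. A $u$-preserving map induces an isomorphism between the rooted subtrees spanned by its domain and range. This extends to an automorphism, level by level from the root. Finally, $|\Gamma|\leq(J_0^d)!\,((2^d)!)^N$.
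\end{proof}

\subsection{The Minimax Rate}

We now vary the masses of the leaves. Let $E=\torus^d\setminus\bigcup_zQ_z$, so that $m(E)\geq1/2\geq N\eta^d$. Let $\pi$ be the uniform probability measure on $\Omega=[-1/8,1/8]^Z$. For $\omega\in\Omega$, let $\mu_\omega$ be the probability measure with density
\[
\rho_\omega=\rho_0+\sum_{z\in Z}\omega_z\Big(1_{Q_z}-\frac{\eta^d}{m(E)}1_E\Big).
\]
Then $1/2\leq\rho_\omega\leq3/2$, and $\mu_\omega(Q_z)=\int_{Q_z}\rho_0\,dm+\eta^d\omega_z$.

Under $\pi$, the function $V_{\mu_\omega}-f^p$ is $\eta^d$ times a sum of $N$ independent, centered terms that are uniformly bounded and Lipschitz. Moreover, $f\geq c$ and $\eta^d\sqrt N\leq N^{-1/2}$. By Lemma \ref{L:dudley} and Markov's inequality, there is a set $\Omega_0$ with $\pi(\Omega_0)\geq3/4$ on which $\|\sigma_{\mu_\omega}-f\|_\infty\leq CN^{-1/2}$. Write $\G_\omega=\F(f,\mu_\omega)$. The diagonal coupling in \eqref{E:split} gives
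\begin{equation}\label{E:close}
\D(\F_p(\mu_\omega),\G_\omega)\leq CN^{-1/2},\qquad\omega\in\Omega_0 .
\end{equation}

\begin{lemma}\label{L:ball}
There is $\epsilon>0$, independent of $\ell$, such that for every $\omega'\in\Omega$,
\[
\pi\{\omega\colon\D(\G_\omega,\G_{\omega'})<\epsilon\eta^2\}\leq e^{-2N}.
\]
\end{lemma}

\begin{proof}
Let $0<\epsilon<1$ satisfy $2\sqrt\epsilon\leq c_2$, and suppose that both offsets of $(\delta,h)$ are less than $\epsilon\eta^2$. Let $S\subseteq T_f\times T_f$ be the set of pairs on which both $\delta$ and the difference in height are less than $\sqrt\epsilon\,\eta^2$. By Markov's inequality, $h(S^c)\leq2\sqrt\epsilon$.

Put $R=S\cap(Z\times Z)$. If $(z,w),(z',w')\in R$, then
\[
|d_f(z,z')-d_f(w,w')|\leq\delta(z,w)+\delta(z',w')<c_2\eta^2 .
\]
By Lemma \ref{L:tree}, $R$ is contained in the graph of some $g\in\Gamma$.

If a pair in $S$ has exactly one entry in $Z$, the other entry lies in the image of the set $B=\{0<f-\min f<\sqrt\epsilon\,\eta^2\}$. Each $x\in B$ has a coordinate with $0<F(x_i)\leq C\sqrt\epsilon\,\eta^2$. On a gap, $F$ is at least $4a$ times the squared distance to the nearer endpoint. Hence $m(B)\leq CJ\epsilon^{1/4}\eta\leq C\epsilon^{1/4}$. It follows that $(Z\times T_f)\setminus R$ and $(T_f\times Z)\setminus R$ both have $h$-measure at most $C\epsilon^{1/4}$. Therefore,
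\[
\sum_z|\mu_\omega(Q_z)-\mu_{\omega'}(Q_{gz})|\leq\sum_z\big(\mu_\omega(Q_z)-h(z,gz)\big)+\sum_z\big(\mu_{\omega'}(Q_{gz})-h(z,gz)\big)\leq C\epsilon^{1/4}.
\]

For fixed $\omega'$ and $g$, this confines $\omega$ to an $\ell^1$-ball of radius $r=C\epsilon^{1/4}\eta^{-d}\leq C\epsilon^{1/4}N$. Such a ball has $\pi$-measure at most $4^N(2r)^N/N!\leq(C\epsilon^{1/4})^N$. Summing over $g\in\Gamma$ gives the bound $(Ce^{C_2}\epsilon^{1/4})^N$, which is at most $e^{-2N}$ for small $\epsilon$.
\end{proof}

\begin{theorem}[Minimax Rate]\label{T:minimax}
For all $p\geq1$ and $d\geq1$, there are constants $c,C>0$ such that, on the flat torus $M=\torus^d$ and for all $n\geq1$,
\[
c\,n^{-1/\max\{2p,\,d/2\}}\leq R_n(M,d_M)\leq C\,n^{-1/\max\{2p,\,d/2\}} .
\]
When $d>4p$, the lower bound already holds over measures with density between $1/2$ and $3/2$.
\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{T:rate}. For $d\leq4p$, the lower bound is Proposition \ref{P:twopoint}. Let $d>4p$. Then $N^{-1/2}=J^{-d/2}=o(\eta^2)$, so the right side of \eqref{E:close} is less than $\epsilon\eta^2/4$ for all $\ell$ beyond some $\ell_0$. Take the least $\ell\geq\ell_0$ with $N\geq n$. Then $\eta^2\geq cn^{-2/d}$.

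For a functional $mm$-space $\G$, let
\[
\Omega(\G)=\{\omega\in\Omega_0\colon\D(\G,\F_p(\mu_\omega))\leq\epsilon\eta^2/4\}.
\]
Any $\omega,\omega'\in\Omega(\G)$ satisfy $\D(\G_\omega,\G_{\omega'})<\epsilon\eta^2$, by the triangle inequality. Thus $\pi(\Omega(\G))\leq e^{-2N}$, by Lemma \ref{L:ball}.

Draw $\omega$ from $\pi$, and then a sample $\mathbf x=(x_1,\dots,x_n)$ from $\mu_\omega$. For any estimator $\widehat\F$,
\[
\mathbb P\big[\omega\in\Omega(\widehat\F(\mathbf x))\big]=\int_{M^n}\int_{\Omega(\widehat\F(\mathbf x))}\prod_{i=1}^n\rho_\omega(x_i)\,d\pi(\omega)\,d\mathbf x\leq(3/2)^ne^{-2N}\leq\frac14 .
\]
Since $\pi(\Omega_0)\geq3/4$, the error exceeds $\epsilon\eta^2/4$ with probability at least $1/2$. Hence the expected error is at least $\epsilon\eta^2/8$ for some $\omega$.
\end{proof}

\section{Modes and Spheres}\label{S:modes}

We use the following special case of \cite[Theorem 1.12]{BPPPSS}. Let $r>1$ and let $W\geq0$ belong to the Sobolev space $W^{d,r}(M)$. Then, for all $\epsilon>0$, the sublevel set barcode of $W$ has at most
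\begin{equation}\label{E:bars}
C(M,r)\,\epsilon^{-1}\|W\|_{W^{d,r}}+\dim H_*(M)
\end{equation}
bars of length greater than $\epsilon$.

\begin{theorem}[Dimension-Free Rate]\label{T:smooth}
Let $\theta$ be admissible, and suppose that $\sup_y\|\theta^p(\cdot,y)\|_{W^{d,r}}<\infty$ for some $r>1$. Then $\E\,\D(\F_p(\mu),\F_p(\mu_n))\leq Cn^{-1/(2p)}$ for all $\mu$ and $n$.
\end{theorem}

\begin{proof}
By Minkowski's inequality, $\|V_\mu\|_{W^{d,r}}\leq C$. So $V_\mu$ is a uniform limit of positive Morse functions $W$ with $\|W\|_{W^{d,r}}\leq C$. Let $f=W^{1/p}$. A bar $[b,e)$ of $f$ corresponds to the bar $[b^p,e^p)$ of $W$, and $e^p-b^p\geq(e-b)^p$. By \eqref{E:bars}, $f$ has at most $C\epsilon^{-p}$ bars longer than $\epsilon$, for $\epsilon\leq\max f$.

Let $\U_{t,\epsilon}$ consist of the basins in $\U_t(f)$ with depth in $(\epsilon,2\epsilon]$. The basins at level $t$ correspond to the degree zero bars $[b,e)$ with $b<t\leq e$, and their depths are the numbers $t-b$. Hence
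\[
\int\#\U_{t,\epsilon}\,dt\leq C\epsilon^{1-p}.
\]
For fixed $x$, the difference $\dep_t(U_t(x))-t$ is nondecreasing in $t$. So $U_t(x)\in\U_{t,\epsilon}$ only for $t$ in a set of measure at most $\epsilon$, and
\[
\int\sum_{U\in\U_{t,\epsilon}}\mu(U)\,dt\leq\epsilon .
\]
By Cauchy-Schwarz, these basins contribute at most $C\epsilon^{p-1}\epsilon^{(1-p)/2}\epsilon^{1/2}=C\epsilon^{p/2}$ to $\I_{1/2}(f,\mu)$. Summing over $\epsilon=2^{-j}\max f$, $j\geq1$, gives $\I_{1/2}(f,\mu)\leq C$. Now apply Lemma \ref{L:reduce}.
\end{proof}

\begin{corollary}\label{C:modes}
For all $p\geq1$ and $d\geq1$, the minimax risk $R_n(M,\theta)$ is of exact order $n^{-1/(2p)}$, and is attained up to a constant by $\F_p(\mu_n)$, in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $M$ is the round sphere $S^d$ and $\theta=d_M$;
\item $M$ is any closed, connected Riemannian manifold and $\theta(x,y)=\|k_t(x,\cdot)-k_t(y,\cdot)\|_{L^2(m)}$, where $k_t$ is the heat kernel at a fixed time $t>0$.
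\end{enumerate}
\end{corollary}

\begin{proof}
The lower bound is Proposition \ref{P:twopoint}. For the upper bound, let $\varrho$ be the distance to $\{y,-y\}$ in case (i), and to $y$ in case (ii). We claim that $\theta^p(\cdot,y)$ is smooth where $\varrho>0$, and that uniformly in $y$,
\begin{equation}\label{E:derivs}
|\nabla^j\theta^p(\cdot,y)|\leq C\varrho^{1-j},\qquad1\leq j\leq d .
\end{equation}
In case (i), this holds because $d_M(\cdot,y)$ equals $|v|$ and $\pi-|v|$ in normal coordinates $v$ at $y$ and $-y$, respectively.

In case (ii), the smooth map $x\mapsto k_t(x,\cdot)\in L^2(m)$ is an injective immersion, because the Laplace eigenfunctions span a dense subspace of $C^1(M)$. Thus $cd_M\leq\theta\leq Cd_M$. The function $\theta^2$ is smooth on $M\times M$ and vanishes to second order on the diagonal, so $|\nabla^j\theta^2(\cdot,y)|\leq C\varrho^{2-j}$. The chain rule gives $|\nabla^j\theta^p(\cdot,y)|\leq C\varrho^{p-j}$, and \eqref{E:derivs} follows.

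By \eqref{E:derivs}, the boundary terms from integrating by parts outside $\epsilon$-balls around the singular points are $O(\epsilon)$. So the weak derivatives of order at most $d$ agree with the pointwise ones. Finally, $\varrho^{1-d}\in L^r$ for $r=1+1/d$, and Theorem \ref{T:smooth} applies.
\end{proof}

\section{Summary and Concluding Remarks}\label{S:summary}

We have determined when the Lipschitz constant of Mio and Needham is optimal and improved it in every other case. A second stability theorem, which transports mass along the tree, led to the rate $n^{-1/\max\{2p,d/2\}}$ on all closed Riemannian manifolds. Flat tori show that this rate cannot be improved in general, even by a logarithmic factor or by another estimator. Our bound is uniform in $\mu$; for particular measures of Wasserstein dimension below $d/2$, the bound of \cite{MN} can still be the smaller one.

Three questions remain open. First, for $p,K>1$ we have only bracketed $C^*(K,p)$, within $O(K^{1-p})$ for large $K$. Second, the minimax rate on a given manifold lies between that of the sphere and that of the torus, and we do not know how its geometry determines the exponent. Third, our upper bounds pass to M\'emoli's Gromov-Wasserstein distance, which is dominated by Sturm's \cite{memoli}, but our lower bounds are proved only for $\D$.

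\end{document}
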